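\documentclass[11pt]{amsart}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\Gr{\operatorname{Gr}}
\def\vGr{\operatorname{Gr}^\vee}
\def\QH{\operatorname{QH}}
\def\HF{\operatorname{HF}}
\def\hol{\operatorname{hol}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Cl{\operatorname{Cl}}
\def\Fuk{\mathcal{F}}
\def\Sing{\mathcal{S}}
\def\D{\mathbf{D}}

\begin{document}

\title{Fukaya category of Grassmannians: the cyclic shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Castronovo's theorems on the Gelfand-Cetlin torus in $\Gr(k,n)$: it supports
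generators for the maximum modulus summands of the Fukaya category, its nonzero objects come in dihedral
orbits, and for $n$ prime they generate all summands and homological mirror symmetry holds.
The Lie theory, cluster algebras and total positivity behind the original argument are replaced by linear
algebra of the cyclic shift. Fixed points of the shift are critical for the Marsh-Rietsch superpotential
by symmetry alone. A trace formula for the differential of the superpotential shows that they are
nondegenerate and that there are no other critical points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Mirror symmetry pairs a Fano manifold $X$ with a \textit{Landau-Ginzburg model}, a variety $X^\vee$ with a
regular function $W$. The monotone Fukaya category of $X$ has a summand $\Fuk_\lambda(X)$ for each
eigenvalue $\lambda$ of the operator $c_1\star$ on quantum cohomology, and \textit{homological mirror
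symmetry} predicts that the derived category of this summand is the category of singularities of the
fiber $W^{-1}(\lambda)$. For the Grassmannian $X=\Gr(k,n)$ with $1\leq k<n$, a Landau-Ginzburg model
$W:\vGr(k,n)\to\CC$ was constructed by Marsh-Rietsch \cite{MR}. Castronovo \cite{Ca} compared the two
sides using one Lagrangian, the monotone torus fiber $T\subset\Gr(k,n)$ of the Gelfand-Cetlin system.
The purpose of this article is to give a simpler proof of his three main theorems.
\par
To state them, put
$$m=n-k,\qquad N=km,\qquad \epsilon=(-1)^{k+1},\qquad \omega=e^{2\pi i/n}.$$
The letter $I$ always denotes a set of $k$ distinct roots of $x^n=\epsilon$, and $I_0$ is the set of the
$k$ roots nearest to $1$. The dihedral group $D_n$ acts on $\CC$, and on the sets $I$, through the
rotation $r(z)=\omega z$ and the reflection $s(z)=\overline z$. Write $S_{a\times b}$ for the Schur
polynomial in $k$ variables of the rectangle with $a$ rows and $b$ columns; it is $1$ when $ab=0$.
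The integrable system provides a basis $\gamma_{ij}$ of $H_1(T;\ZZ)$, with $1\leq i\leq k$ and
$1\leq j\leq m$. If all the ratios
$$\hol_I(\gamma_{ij})=\frac{S_{(k+1-i)\times j}(I)}{S_{(k-i)\times(j-1)}(I)}$$
are well-defined elements of $\CC^\times$, they are the holonomies of a local system on $T$. We then say
that the object $T_I$ of the Fukaya category is \textit{defined}.

\begin{theorem}\label{IntroA}
The objects $T_{I_0},T_{rI_0},\ldots,T_{r^{n-1}I_0}$ are defined. They split-generate the $n$ summands
$\Fuk_\lambda(\Gr(k,n))$ for which $|\lambda|$ is maximum.
\end{theorem}

\begin{theorem}\label{IntroB}
Suppose that $T_I$ is defined and lies in $\Fuk_\lambda(\Gr(k,n))$. For every $g\in D_n$, including
$g=1$, the object $T_{gI}$ is defined and is a nonzero object of $\Fuk_{g\lambda}(\Gr(k,n))$.
\end{theorem}

\begin{theorem}\label{IntroC}
Let $n=p$ be prime. All the objects $T_I$ are defined, they split-generate the Fukaya category of
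$\Gr(k,p)$, and there are equivalences of triangulated categories
$$\D\Fuk_\lambda(\Gr(k,p))\simeq\D\Sing(W^{-1}(\lambda))\qquad\text{for all }\lambda\in\CC.$$
\end{theorem}

The main difficulty is to understand the critical points of $W$. In \cite{Ca} their location and
nondegeneracy are imported from Rietsch's work on the Lie-theoretic mirror and the Peterson variety
\cite{Ri,Ri2}, through the comparison of mirrors in \cite{MR}. Karp \cite{Ka} deduced from the same
results that the critical points are the fixed points of the \textit{cyclic shift} $\tau$, a statement
that he also attributes to Shen and Zhou. We take $\tau$ as the starting point, and make two observations.
\par
First, $W$ is $\tau$-invariant, and at a fixed point $\tau$ fixes no nonzero cotangent vector. So $dW$
vanishes there. This instance of symmetric criticality \cite{Pa} is all we need to know about critical
points for Theorems \ref{IntroA} and \ref{IntroB}, and for the generation statement of Theorem \ref{IntroC}.
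\par
Second, a point of the mirror determines a factorization $\tau^n-\epsilon=QP$ into periodic difference
operators, and the derivative of $W$ along $A\in\mathfrak{gl}_n$ is
$$dW(A)=\epsilon\tr\big(AQ[\tau,P]\big).$$
This formula holds on the whole mirror. A few lines then show that every critical point is fixed by
$\tau$ and is nondegenerate, which is what the equivalence in Theorem \ref{IntroC} requires. The
dictionary between Grassmannians and difference operators comes from
Morier-Genoud-Ovsienko-Schwartz-Tabachnikov \cite{MOST}, and the commuting pair $P,Q$ from Krichever
\cite{Kr}. We know of no earlier source for the formula.
\par
Beyond the general facts in the Setup section and classical identities between minors, we quote the quantum
Pieri rule and the disk count of Nishinou-Nohara-Ueda \cite{NNU}; all of these are also used in \cite{Ca}.
We do not need the isomorphism between quantum cohomology and the Jacobian ring, the cluster structure of
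the mirror, the Bertram-Vafa-Intriligator formula, total positivity, Conjecture $\mathcal{O}$, the
classification of faces of Gelfand-Cetlin polytopes, or a dihedral action on the mirror. The remaining
steps are known, and we include their short proofs. The exterior power description of $c_1\star$ can be
found in Galkin-Golyshev-Iritani \cite{GGI}, and its spectrum is described in \cite{Ca}. The nonvanishing
of Schur polynomials at $I_0$ is in \cite{Ri,Ka}. Their nonvanishing for $n$ prime is Chebotarev's theorem
on Fourier minors, for which we use the classical argument found in Evans-Isaacs \cite{EI}. The expansion
of $W$ in the rectangular chart is due to Marsh-Rietsch \cite{MR}, and we prove it by the usual telescoping
sum, as in \cite[Proposition 3.1]{CKa}.
\par
Two recent works give other routes to parts of the argument. Chen-Kalashnikov \cite{CKa} recover quantum
cohomology from the superpotential without Lie theory. They solve the critical equations in the
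rectangular chart by an induction with Schur identities, and reach the points outside it through extra
parameters together with a closure or cluster mutations. Here no critical equation is written in
coordinates. Piccirilli \cite{Pi} shows with the Cardy relation that a torus detecting a field factor of
quantum cohomology does so at a nondegenerate critical point of its disk potential. Here nondegeneracy on
both sides of the mirror comes from the trace formula. For results on $\Gr(2,n)$ that use other
Lagrangians, see Castronovo-Gorsky-Simental-Speyer \cite{CGSS} and \cite{Pi}.

\section*{Setup}

We use the monotone Fukaya category of Sheridan \cite{Sh}, over $\CC$ and with $q=1$. Let $X$ be a closed
monotone symplectic manifold of dimension $2N$, and let $\QH_\lambda(X)$ be the generalized
$\lambda$-eigenspace of $c_1\star$. A monotone Lagrangian torus $L\subset X$ has a \textit{disk potential}
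$W_L:H^1(L;\CC^\times)\to\CC$, which counts Maslov 2 disks through a point, weighted by holonomy. A rank
one local system $\xi$ on $L$ gives an object $L_\xi$ of $\Fuk_\lambda(X)$, where $\lambda=W_L(\xi)$.
The object is \textit{nonzero} if $\HF(L_\xi,L_\xi)\neq0$.
\par
We write $\D\Fuk_\lambda$ for the derived Fukaya category, $\D\Sing$ for Orlov's category of
singularities, and $\D(\Cl_N)$ for the derived category of finitely generated $\ZZ/2$-graded modules over
the nondegenerate complex Clifford algebra on $N$ generators. All are taken split-closed. We need three
general facts.

\begin{theorem}\label{FactGen}(Auroux \cite[Proposition 6.8]{Au}, Sheridan \cite[Corollary 2.19]{Sh})
If $\QH_\lambda(X)=0$, then $\D\Fuk_\lambda(X)=0$. If $\dim\QH_\lambda(X)=1$, then each nonzero object
of $\Fuk_\lambda(X)$ is a split-generator.
\end{theorem}

\begin{theorem}\label{FactTorus}(Auroux \cite[Proposition 6.9]{Au}, Sheridan
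\cite[Propositions 4.2, 4.3, Corollary 6.5]{Sh})
For a monotone torus $L$, the object $L_\xi$ is nonzero exactly when $\xi$ is a critical point of $W_L$.
If this critical point is nondegenerate and $L_\xi$ split-generates $\Fuk_\lambda(X)$, then
$\D\Fuk_\lambda(X)\simeq\D(\Cl_N)$.
\end{theorem}

\begin{theorem}\label{FactSing}(Orlov \cite{Or,Or2}, Dyckerhoff \cite{Dy}; see also \cite[Section 6.1]{Sh})
Let $W$ be a regular function on a smooth affine variety of dimension $N\geq1$. If $W^{-1}(\lambda)$
contains no critical point of $W$, then $\D\Sing(W^{-1}(\lambda))=0$. If it contains exactly one, and this
point is nondegenerate, then $\D\Sing(W^{-1}(\lambda))\simeq\D(\Cl_N)$.
\end{theorem}

\begin{remark}
In \cite{Ca} the split-closure is explicit for the Fukaya category and implicit for the category of
singularities. It is needed already for $\mathbb{P}^2$, where the singular fibers of $W$ are irreducible
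nodal curves; compare \cite{Or2}.
\end{remark}

\section{Quantum cohomology and the cyclic shift}\label{Section1}

Consider the $n$-dimensional vector space and the operator
$$E=\{\,f:\ZZ\to\CC\;:\;f(j+n)=\epsilon f(j)\,\},\qquad (\tau f)(j)=f(j+1).$$
The eigenvalues of $\tau$ are the $n$ distinct roots $\zeta$ of $x^n=\epsilon$, with eigenvectors
$j\mapsto\zeta^j$. Hence the $\tau$-invariant $k$-planes in $E$ are exactly
$$V_I=\operatorname{span}\{\,j\mapsto\zeta^j\;:\;\zeta\in I\,\}.$$
\par
Let $e_j\in E^*$ be evaluation at $j$. A set of integers $J=\{j_1<\cdots<j_k\}$ with $j_k-j_1<n$ gives a
\textit{Pl\"ucker coordinate} $\Delta_J=e_{j_1}\wedge\cdots\wedge e_{j_k}$ on $\Gr(k,E)$. It depends only
on $J$ modulo $n$, because replacing $e_{j_k}$ by $e_{j_k-n}$ and moving it to the front costs the sign
$\epsilon(-1)^{k-1}=1$. For a Young diagram $d=(d_1\geq\cdots\geq d_k)$ in the $k\times m$ grid, put
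$$J(d)=\{d_k,\,d_{k-1}+1,\,\ldots,\,d_1+k-1\},\qquad p_d=\Delta_{J(d)}.$$
The $p_d$ form a basis of $\Lambda^kE^*$. Writing $[\cdot,\cdot]$ for a possibly empty interval of
integers, we have
\begin{equation}\label{EqRect}
J(a\times b)=[0,k-a-1]\cup[k-a+b,k+b-1].
\end{equation}
The definition of the Schur polynomial $S_d$ as a quotient of alternants reads
\begin{equation}\label{EqSchur}
S_d(I)=\frac{p_d}{p_\emptyset}(V_I),
\end{equation}
where $p_\emptyset(V_I)$ is a nonzero Vandermonde determinant. Recall that $S_d$ is homogeneous with
integer coefficients, and that $S_{1\times1}$ is the sum of the variables.
\par
The quantum cohomology of $\Gr(k,n)$ has a basis of Schubert classes $\sigma_d$, and
$c_1=n\sigma_{1\times1}$.

\begin{theorem}\label{ThmPieri}(Bertram \cite{Be})
The product $\sigma_{1\times1}\star\sigma_d$ is the sum of the classes of all diagrams in the grid
obtained by adding a box to $d$, plus the class of $(d_2-1,\ldots,d_k-1,0)$ if $d_1=m$ and $d_k\geq1$.
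\end{theorem}

\begin{proposition}\label{PropSpec}
Put $\lambda_I=n\sum_{\zeta\in I}\zeta$.
\begin{enumerate}
\item The eigenvalues of $c_1\star$, listed with multiplicity, are the numbers $\lambda_I$.
\item The eigenvalues of maximum modulus are $\lambda_{r^tI_0}$ for $0\leq t<n$. They are distinct and simple.
\item If $n=p$ is prime, every eigenvalue is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{1)} Let $\partial$ be the derivation of the exterior algebra of $E^*$ with
$\partial e_j=e_j\circ\tau=e_{j+1}$. Then $\partial\Delta_J$ is the sum over all ways to advance one element
of $J$ by one step to a free position modulo $n$. This is the rule of Theorem \ref{ThmPieri}, whose last
term is the step from $n-1$ to $0$. So $\sigma_d\mapsto p_d$ identifies $c_1\star$ with $n\partial$ on
$\Lambda^kE^*$. Wedge products of eigenvectors of $\partial|_{E^*}$ form an eigenbasis for $n\partial$,
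with eigenvalues $\lambda_I$.
\par
\textit{2)} Choose $I$ so that $u=\sum_{\zeta\in I}\zeta$ has maximum modulus. For roots $\zeta\in I$ and
$\eta\notin I$, expanding $|u+\eta-\zeta|^2\leq|u|^2$ gives
$\operatorname{Re}(\overline u\eta)<\operatorname{Re}(\overline u\zeta)$. Thus $u\neq0$, and a line separates
$I$ from the other roots. So $I$ consists of consecutive roots, and is a rotation of $I_0$. Since
$\lambda_{r^tI_0}=\omega^t\lambda_{I_0}$, all $n$ rotations attain the maximum and give different values.
\par
\textit{3)} Suppose $\lambda_I=\lambda_{I'}$. Fix a root $\zeta_0$, and write
$I=\{\zeta_0\omega^{a_i}\}$ and $I'=\{\zeta_0\omega^{b_i}\}$ with exponents in $[0,p-1]$. The integer
polynomial $\sum_i(t^{a_i}-t^{b_i})$ vanishes at $1$ and at $\omega$, hence at all $p$-th roots of unity by
irreducibility of $1+t+\cdots+t^{p-1}$. Its degree is less than $p$, so it is zero and $I=I'$.
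\end{proof}

\section{Critical points of the superpotential}\label{Section2}

The \textit{boundary rectangles} are $k\times b$ for $0\leq b\leq m$ and $a\times m$ for $1\leq a<k$.
The Marsh-Rietsch mirror $\vGr(k,n)\subset\Gr(k,E)$ is the smooth affine variety on which their Pl\"ucker
coordinates are nonzero. The superpotential is the sum of $\partial p_d/p_d$ over the boundary rectangles:
\begin{equation}\label{EqW}
W=\frac{p_{1\times1}}{p_\emptyset}+\sum_{b=1}^{m-1}\frac{p^{\rightarrow}_{k\times b}}{p_{k\times b}}
+\sum_{a=1}^{k-1}\frac{p^{\downarrow}_{a\times m}}{p_{a\times m}}+\frac{p_{(k-1)\times(m-1)}}{p_{k\times m}}.
\end{equation}
Here $\rightarrow$ adds a box to the first row of a diagram, and $\downarrow$ adds one to the first column.
By \eqref{EqRect}, the boundary rectangles correspond to the $n$ intervals of length $k$ modulo $n$. Therefore
$V\in\vGr(k,n)$ if and only if $e_j,\ldots,e_{j+k-1}$ restrict to a basis of $V^*$ for every $j$, and
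$$W=\sum_{j\in\ZZ/n}w_j,\qquad w_j=\frac{\Delta_{[j,j+k-2]\cup\{j+k\}}}{\Delta_{[j,j+k-1]}}.$$

\begin{remark}\label{RemDual}
Identify $E$ with $\CC^n$ using $e_0,\ldots,e_{n-1}$, and let $V^\perp$ be the annihilator of $V$ for the
pairing $\sum_j(-1)^jf(j)g(n-1-j)$. The classical identity between complementary minors says that
$p_{d^\top}(V^\perp)=p_d(V)$ up to a common scalar, where $d^\top$ is the transposed diagram. The
isomorphism $V\mapsto V^\perp$ thus takes our model of the mirror to the one in $\Gr(m,n)$ used in \cite{Ca}.
\end{remark}

\begin{proposition}\label{PropSym}
Each $V_I$ lies in $\vGr(k,n)$ and is a critical point of $W$, with $W(V_I)=\lambda_I$.
\end{proposition}

\begin{proof}
Since $p_\emptyset(V_I)\neq0$ and $\tau V_I=V_I$, all the interval minors of $V_I$ are nonzero. From
$w_j(\tau V)=w_{j+1}(V)$ we get $W\circ\tau=W$, and also $W(V_I)=nw_0(V_I)=nS_{1\times1}(I)=\lambda_I$.
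On the tangent space $\operatorname{Hom}(V_I,E/V_I)$, the eigenvalues of $d\tau$ are the ratios $\eta/\zeta$
of roots $\eta\notin I$ and $\zeta\in I$. None is $1$, so $dW\circ(d\tau-1)=0$ forces $dW=0$ at $V_I$.
\end{proof}

The rest of this section is used only for the equivalence in Theorem \ref{IntroC}. Let $\mathcal{R}$ be
the ring of \textit{difference operators} $R=\sum_{i=0}^la_i\tau^i$ on the space of all sequences, where
each coefficient $a_i:\ZZ\to\CC$ is $n$-periodic and acts by multiplication. Call $R$ \textit{monic} of
order $l$ if $a_l=1$. Looking at leading coefficients shows that a monic operator is not a zero divisor
on either side, and that one can divide by it with remainder. The element $\tau^n-\epsilon$ is central, and
$$[\tau,R]=(R'-R)\tau,$$
where $R'$ has the shifted coefficients $j\mapsto a_i(j+1)$. In particular $R'=R$ if and only if
$R\in\CC[\tau]$.
\par
Every $R\in\mathcal{R}$ preserves $E$, and all traces will be taken on $E$. In the coordinates
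$e_0,\ldots,e_{n-1}$ one reads off
\begin{equation}\label{EqTr}
\tr(a\tau^i)=0\quad\text{for }0<i<n,\qquad \tr(a\tau^n)=\epsilon\sum_{j\in\ZZ/n}a(j).
\end{equation}
An operator of order less than $n$ that kills $E$ is zero, because $n$ consecutive values of $f\in E$ can
be chosen freely. For the same reason, an operator of order less than $k$ that kills some $V\in\vGr(k,n)$
is zero.

\begin{lemma}\label{LemFactor}
For $V\in\vGr(k,n)$ there are monic $P,Q\in\mathcal{R}$ of orders $k$ and $m$, depending holomorphically on
$V$, such that $V=\ker(P|_E)$ and $QP=PQ=\tau^n-\epsilon$. The coefficient of $\tau^{k-1}$ in $P$ is
$j\mapsto-w_j(V)$.
\end{lemma}

\begin{proof}
On $V$, the form $e_{j+k}$ is a unique linear combination of $e_j,\ldots,e_{j+k-1}$. By Cramer's rule the
coefficients are $n$-periodic in $j$ and holomorphic in $V$, and that of $e_{j+k-1}$ is $w_j$. This
recurrence is a monic operator $P$ of order $k$ killing $V$. A solution in $E$ is determined by $k$
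consecutive values, so $\ker(P|_E)=V$. Divide: $\tau^n-\epsilon=QP+R$, with $R$ of order less than $k$.
Then $R$ kills $V$, so $R=0$. Finally $PQP=(\tau^n-\epsilon)P$ by centrality, and we cancel $P$ on the right.
\end{proof}

For $A\in\End(E)$, let $v_A$ be the vector field on $\Gr(k,E)$ with flow $V\mapsto e^{tA}V$. These fields
span every tangent space, and $v_A$ vanishes at $V$ exactly when $AV\subseteq V$.

\begin{proposition}\label{PropTrace}
The superpotential has the following properties.
\begin{enumerate}
\item At every point of $\vGr(k,n)$ one has $v_AW=\epsilon\tr(AQ[\tau,P])=\epsilon\tr\big(AQ(P'-P)\tau\big)$.
\item The $V_I$ are the only critical points of $W$.
\item Every critical point is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{1)} Denote by a dot the derivative along $v_A$ at $V$. For $f\in V$, the operator $P$ attached to
$e^{tA}V$ kills $e^{tA}f$. Differentiating gives
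\begin{equation}\label{EqVar}
\dot Pf=-PAf\qquad\text{for all }f\in V.
\end{equation}
Since $PQ=0$ on $E$ we have $QE\subseteq V$, and so $\dot PQ=-PAQ$ on $E$. Now $\dot P$ has order at most
$k-1$. Hence $\tau\dot PQ$ involves only the powers $\tau,\ldots,\tau^n$, and its coefficient of $\tau^n$
is $j\mapsto-\dot w_{j+1}$. By \eqref{EqTr},
$$\epsilon\dot W=-\tr(\tau\dot PQ)=\tr(\tau PAQ)=\tr(AQ\tau P)=\tr(AQ[\tau,P]),$$
where the last step uses $QP=0$ on $E$.
\par
\textit{2)} At a critical point $V$ the trace vanishes for all $A$, so $Q(P'-P)$ kills $\tau E=E$. This
operator has order at most $m+k-1<n$, so it is zero. As $Q$ is monic, $P'=P$. Then $P$ commutes with
$\tau$, and its kernel $V$ is $\tau$-invariant.
\par
\textit{3)} Let $V$ be critical. Differentiate the formula for $v_BW$ along $v_A$. Since $P'=P$ at $V$,
the Hessian is
$$\operatorname{Hess}_VW(v_A,v_B)=\epsilon\tr\big(BQ(\dot P'-\dot P)\tau\big).$$
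Suppose this vanishes for all $B\in\End(E)$. The argument of part (2) gives $\dot P'=\dot P$. So
$\dot P\in\CC[\tau]$, and $\dot P$ preserves $V$. For $f\in V$, equation \eqref{EqVar} now gives
$PAf\in V$, that is $P^2Af=0$. But $P\in\CC[\tau]$ is diagonalizable on $E$, so $PAf=0$. Thus
$AV\subseteq V$, and $v_A$ vanishes at $V$.
\end{proof}

\section{Gelfand-Cetlin torus and rectangular chart}\label{Section3}

Realize $\Gr(k,n)$ as the orbit of Hermitian matrices having eigenvalue $m$ with multiplicity $k$ and
eigenvalue $-k$ with multiplicity $m$. The Gelfand-Cetlin system of Guillemin-Sternberg \cite{GS} has
components $\Phi_{ij}$, for $1\leq i\leq k$ and $1\leq j\leq m$, given by the $i$-th largest eigenvalue of
the upper left block of size $i+j-1$. The cycle $\gamma_{ij}$ is an orbit of the flow of $\Phi_{ij}$.
In the coordinates $u_{ab}=\Phi_{k+1-a,b}$, the image of the system is the polytope
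\begin{equation}\label{EqGC}
-k\leq u_{11},\qquad u_{ab}\leq u_{a,b+1},\qquad u_{ab}\leq u_{a+1,b},\qquad u_{km}\leq m.
\end{equation}
The monotone torus $T$ is the fiber over the point $u_{ab}=a+b-k-1$; see Cho-Kim \cite{CKi}.

\begin{theorem}\label{ThmNNU}(Nishinou-Nohara-Ueda \cite[Theorem 10.1]{NNU})
The disk potential $W_T$ is the sum, over the facets of the Gelfand-Cetlin polytope, of the monomials whose
exponent vectors are the primitive inward normals.
\end{theorem}

Each inequality in \eqref{EqGC} defines a facet, because it can be violated while the others hold. Indeed,
all have slack $1$ at the monotone point. From there, lower $u_{11}$ by $2$ for the first, and raise $u_{km}$
by $2$ for the last. For any other, raise its left side and lower its right side by $2/3$. So, if $y_{ab}$
denotes the holonomy along $\gamma_{k+1-a,b}$,
\begin{equation}\label{EqWT}
W_T=y_{11}+\sum_{b=1}^{m-1}\sum_{a=1}^{k}\frac{y_{a,b+1}}{y_{ab}}
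+\sum_{a=1}^{k-1}\sum_{b=1}^{m}\frac{y_{a+1,b}}{y_{ab}}+\frac1{y_{km}}.
\end{equation}
The \textit{rectangular chart} $U\subseteq\vGr(k,n)$ is the open set on which all the $p_{a\times b}$ are
nonzero. Define a map from $U$ to the space of local systems on $T$ by
$$y:U\to(\CC^\times)^N,\qquad y_{ab}=\frac{p_{a\times b}}{p_{(a-1)\times(b-1)}}.$$

\begin{proposition}\label{PropChart}(Marsh-Rietsch \cite{MR})
\begin{enumerate}
\item The map $y$ is an isomorphism.
\item On $U$ one has $W=W_T\circ y$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{1)} A plane with $p_\emptyset\neq0$ has a unique basis $f_0,\ldots,f_{k-1}$ with
$f_i(j)=\delta_{ij}$ for $0\leq j<k$. In this basis $p_\emptyset=1$, and the remaining entries
$z_{ab}=f_{k-a}(k+b-1)$ identify $\{p_\emptyset\neq0\}$ with $\CC^N$. By \eqref{EqRect}, $p_{a\times b}$ is
the minor of $(f_i(j))$ on rows $[k-a,k-1]$ and columns $[k-a+b,k+b-1]$. Its top right entry is $z_{ab}$, and
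$$p_{a\times b}=(-1)^{a-1}z_{ab}\,p_{(a-1)\times(b-1)}
+\big(\text{a polynomial in the }z_{a'b'}\text{ with }a'+b'<a+b\big).$$
A point of $(\CC^\times)^N$ prescribes each $p_{a\times b}$ as the monomial $y_{ab}y_{a-1,b-1}\cdots$.
By induction on $a+b$, the equations above have a unique solution $z_{ab}$, given by Laurent polynomials
in $y$. This is the inverse map.
\par
\textit{2)} Fix $1\leq b<m$. For $2\leq a\leq k$ take
$$K=[0,k-a-1]\cup[k-a+b+1,k+b-2],\qquad (j_1,j_2,j_3,j_4)=(k-a,\;k-a+b,\;k+b-1,\;k+b),$$
and abbreviate $\Delta_{K\cup\{j_\alpha,j_\beta\}}$ to $\Delta_{\alpha\beta}$. By \eqref{EqRect}, the
Pl\"ucker relation $\Delta_{13}\Delta_{24}-\Delta_{14}\Delta_{23}=\Delta_{12}\Delta_{34}$ is
$$p_{(a-1)\times b}\,p^{\rightarrow}_{a\times b}-p^{\rightarrow}_{(a-1)\times b}\,p_{a\times b}
=p_{(a-1)\times(b-1)}\,p_{a\times(b+1)}.$$
Dividing by $p_{(a-1)\times b}\,p_{a\times b}$ gives the first of the identities
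$$\frac{p^{\rightarrow}_{a\times b}}{p_{a\times b}}-\frac{p^{\rightarrow}_{(a-1)\times b}}{p_{(a-1)\times b}}
=\frac{y_{a,b+1}}{y_{ab}},\qquad\quad
\frac{p^{\rightarrow}_{1\times b}}{p_{1\times b}}=\frac{y_{1,b+1}}{y_{1b}},$$
and the second holds by definition. Adding them up, we get
$p^{\rightarrow}_{k\times b}/p_{k\times b}=\sum_ay_{a,b+1}/y_{ab}$. The same identity for $V^\perp$
(Remark \ref{RemDual}) is $p^{\downarrow}_{a\times m}/p_{a\times m}=\sum_by_{a+1,b}/y_{ab}$ for
$1\leq a<k$. So the two sums in \eqref{EqW} match those in \eqref{EqWT}. The first and last terms match
by the definition of $y$.
\end{proof}

\begin{example}
For $\Gr(2,4)$ we have $I_0=\{e^{\pi i/4},e^{-\pi i/4}\}$, and $y$ sends $V_{I_0}$ to
$(y_{11},y_{12},y_{21},y_{22})=(\sqrt2,1,1,1/\sqrt2)$. This is a critical point of
$$W_T=y_{11}+\frac{y_{12}}{y_{11}}+\frac{y_{22}}{y_{21}}+\frac{y_{21}}{y_{11}}+\frac{y_{22}}{y_{12}}
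+\frac{1}{y_{22}},$$
with value $4\sqrt2=\lambda_{I_0}$.
\end{example}

It remains to find sets $I$ for which $V_I$ lies in the chart.

\begin{proposition}\label{PropNonzero}
Let $d$ be any diagram in the $k\times m$ grid.
\begin{enumerate}
\item $S_d(I_0)\neq0$.
\item If $n=p$ is prime, then $S_d(I)\neq0$ for every $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $J(d)=\{j_1<\cdots<j_k\}\subseteq[0,n-1]$. At a geometric progression, both alternants defining $S_d$
are Vandermonde determinants, so
\begin{equation}\label{EqVdm}
S_d(1,t,\ldots,t^{k-1})=\prod_{a<b}\frac{t^{j_b}-t^{j_a}}{t^{b-1}-t^{a-1}}.
\end{equation}
\par
\textit{1)} This is nonzero at $t=\omega$, and $I_0$ is a scalar multiple of $\{1,\omega,\ldots,\omega^{k-1}\}$.
\par
\textit{2)} Write $I$ as a scalar multiple of $\{\omega^{a_1},\ldots,\omega^{a_k}\}$ with $a_i\geq0$.
If $S_d(I)=0$, then $S_d(t^{a_1},\ldots,t^{a_k})$ vanishes at $\omega$, and so is divisible by
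$1+t+\cdots+t^{p-1}$ in $\ZZ[t]$. Hence $p$ divides $S_d(1,\ldots,1)$. Letting $t\to1$ in \eqref{EqVdm},
this integer is $\prod_{a<b}(j_b-j_a)/(b-a)$. It is prime to $p$ because $0<j_b-j_a<p$, a contradiction.
\end{proof}

\section{Main theorems}\label{Section4}

The three theorems of the Introduction all pass through the following statement.

\begin{lemma}\label{LemMain}
The object $T_I$ is defined if and only if $S_{a\times b}(I)\neq0$ for every rectangle in the $k\times m$
grid. In that case $\hol_I=y(V_I)$, and $T_I$ is a nonzero object of $\Fuk_{\lambda_I}(\Gr(k,n))$.
\end{lemma}

\begin{proof}
Every nonempty rectangle occurs as a numerator in $\hol_I$, which gives the first claim. By \eqref{EqSchur}
the condition means that $V_I\in U$, and then $\hol_I=y(V_I)$. Propositions \ref{PropSym} and
\ref{PropChart} show that this is a critical point of $W_T$ with value $\lambda_I$. Now apply
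Theorem \ref{FactTorus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroA}]
By Proposition \ref{PropNonzero}(1) and homogeneity, no $S_{a\times b}$ vanishes at a rotation of $I_0$.
So each $T_{r^tI_0}$ is defined, and is a nonzero object of the summand labelled by $\lambda_{r^tI_0}$.
By Proposition \ref{PropSpec}(2) these labels are the $n$ eigenvalues of maximum modulus, and they are
simple. Theorem \ref{FactGen} gives split-generation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroB}]
By Lemma \ref{LemMain} we have $\lambda=\lambda_I$. The identities
$$S_{a\times b}(rI)=\omega^{ab}S_{a\times b}(I),\qquad S_{a\times b}(sI)=\overline{S_{a\times b}(I)}$$
show that $gI$ satisfies the condition of the lemma for every $g\in D_n$. Finally $\lambda_{gI}=g\lambda_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroC}]
By Proposition \ref{PropNonzero}(2) and Lemma \ref{LemMain}, every $T_I$ is defined and is a nonzero object
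of the summand labelled by $\lambda_I$. By Proposition \ref{PropSpec} the $\lambda_I$ are distinct and
simple, and there are no other eigenvalues. Theorem \ref{FactGen} shows that each $T_I$ split-generates
its summand, and that all other summands vanish.
\par
If $\lambda$ is none of the $\lambda_I$, then $W^{-1}(\lambda)$ contains no critical point, by
Propositions \ref{PropSym} and \ref{PropTrace}(2). Both categories are then zero. If $\lambda=\lambda_I$,
the only critical point in $W^{-1}(\lambda)$ is $V_I$. It is nondegenerate by
Proposition \ref{PropTrace}(3), and hence so is the critical point $\hol_I=y(V_I)$ of $W_T$, by
Proposition \ref{PropChart}. Theorems \ref{FactTorus} and \ref{FactSing} give
\[
\D\Fuk_\lambda(\Gr(k,p))\simeq\D(\Cl_N)\simeq\D\Sing(W^{-1}(\lambda)).\qedhere
\]
\end{proof}

\begin{remark}
The last step uses only that $T_I$ is defined and that $\lambda_I$ is simple. So the equivalence also holds
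for the maximum modulus summands of every Grassmannian $\Gr(k,n)$.
\end{remark}

\end{document}
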